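# Maximum common subtrees by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droschinsky, Kriege and Mutzel showed that a maximum-weight common subtree isomorphism of two unrooted trees $G,H$ can be computed in time $O(|G||H|(\Delta+\log D))$. Here $\Delta$ is the smaller and $D$ the larger of the two maximum degrees. They later removed the logarithm. We give a short proof of the stronger bound that invokes no outside algorithm or theorem. Earlier proofs solve an assignment problem and then repair the solution for every possible deletion of a vertex. We make the solutions for all deletions the induction hypothesis, so that one loop replaces both stages.

## 1. Introduction

Let $G$ and $H$ be trees with $|G|$ and $|H|$ vertices, and let
$$\omega:(V(G)\times V(H))\cup(E(G)\times E(H))\to\mathbb R\cup\{-\infty\}.$$
A *common subtree isomorphism* is an isomorphism $\varphi$ from a subtree of $G$ onto a subtree of $H$. Its *weight* is the sum of $\omega(x,\varphi(x))$ over all vertices and edges $x$ of its domain. As in [1], evaluating $\omega$ and adding, subtracting or comparing weights take unit time.

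We take subtrees to be nonempty. If the empty map is allowed, compare the answer with $0$. We also assume that each tree has an edge, since otherwise it suffices to scan all pairs of vertices. Let $\Delta\le D$ be the maximum degrees of the two trees.

**Theorem.** *A common subtree isomorphism of maximum weight can be computed in $O(|G||H|\Delta)$ time and $O(|G||H|)$ space.*

### Known results

Dynamic programming over bipartite matchings for this problem goes back to Edmonds and Matula [3]. For unrooted trees, each matching instance must be solved once for every choice of a deleted vertex on one side. The difficulty is to solve all these variants in the time allowed for one.

- Droschinsky, Kriege and Mutzel [1, Theorem 4] obtain $O(|G||H|(\Delta+\log D))$. They double the bipartite graph to get a perfect matching problem, construct an initial dual solution, and run the Hungarian method with Fibonacci heaps. They then restart it from the optimal duals for each deleted vertex that was matched.
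- The same authors [2] obtain $O(|G||H|\Delta)$, also for a more general embedding problem. They build on the unbalanced assignment algorithm of Ramshaw and Tarjan [4]. This is the best bound I know in these parameters for arbitrary weights.
- Kao, Lam, Sung and Ting [5, §2] call the deletion problem *all-cavity matching*. Given one optimal matching, they use a decomposition into alternating paths and cycles to reduce it to longest paths in an auxiliary digraph.
- Milo et al. [6] use cavity matchings for the related homeomorphic subtree alignment problem. They obtain $O(|G||H|+\Delta L_GL_H)$, where $L_G$ and $L_H$ count leaves.

### What is new

The contribution is the proof, not the bound. It rests on one observation: *if optimal matchings for all deleted columns are known, then adding a row requires no search*. The new row chooses a column, and we take the matching that leaves this column free. The other matchings are then rebuilt, each by copying one already built and moving a single row.

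Section 2 proves this from scratch. Section 3 applies it in the dynamic program of [1], which we also prove in full.

## 2. All deletions at once

**Lemma.** *Let $I$ and $J$ be finite sets with $|J|=k\ge1$ and $0\notin J$, and let $w:I\times J\to\mathbb R\cup\{-\infty\}$. In total time $O((|I|+1)k^2)$ and working space $O(k^2)$ one can compute, for every $t\in J\cup\{0\}$, a maximum-weight matching between $I$ and $J\setminus\{t\}$, together with its weight.*

Matchings may have any cardinality, and no relation between $|I|$ and $k$ is assumed.

**Proof.** Call the elements of $I$ *people*, the elements of $J$ *rooms*, and $0$ the *street*. A *place* is a room or the street. Set $w(i,0)=0$ for everyone, and add $k$ dummy people who have weight $0$ at every place.

For a place $t$, a *$t$-placement* puts exactly one person in each room of $J\setminus\{t\}$ and everyone else on the street. Its weight is the sum of the weights of the people at their places. Any matching between $I$ and $J\setminus\{t\}$ can be padded with dummies to a $t$-placement of the same weight. Conversely, ignoring the dummies and the street turns a $t$-placement into such a matching. So we need a heaviest $t$-placement for every $t$.

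Give each room $x$ a real *price* $p(x)$, and let $p(0)=0$. The *gain* of person $i$ at place $x$, at the current prices, is
$$g(i,x)=w(i,x)-p(x).$$
A placement is *stable* if every person is at a place that maximizes her gain over all $k+1$ places. A stable $t$-placement has the largest possible total gain, and all $t$-placements pay the same total price. Hence **a stable $t$-placement is a heaviest $t$-placement.**

We let the people of $I$ arrive one at a time. For the people present, we maintain

> one list of prices and, for every place $t$, a $t$-placement $\mu_t$ that is stable at these prices.

Initially only the dummies are present and all prices are $0$, so every placement is stable. When person $i$ arrives, we do the following.

1. Choose a place $t$ maximizing $g(i,t)$. Let the new $\mu_0$ be the old $\mu_t$ with $i$ added at $t$, and discard the old placements. Let $a_x$ be the occupant of room $x$ in the new $\mu_0$, and set $S=\{0\}$.
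2. While some room is outside $S$:
   - (a) Choose a room $j\notin S$ and a place $t\in S$ minimizing $\varepsilon=g(a_j,j)-g(a_j,t)$.
   - (b) Raise the price of every room outside $S$ by $\varepsilon$.
   - (c) Let $\mu_j$ be a copy of $\mu_t$ with $a_j$ moved from $j$ to $t$. Add $j$ to $S$.

*Correctness.* We claim that the loop maintains the following property.

> $(\ast)$ For every $s\in S$, $\mu_s$ is a stable $s$-placement in which each room $x\notin S$ is occupied by $a_x$.

This holds after step 1. In step (a), we have $\varepsilon\ge0$ because $\mu_0$ is stable. Also, $\varepsilon$ is finite because the street, where every gain is $0$, belongs to $S$.

Step (b) keeps every $\mu_s$ with $s\in S$ stable. Indeed, a person placed in $S$ keeps her gain, and none of her alternatives improves. A person placed at $x\notin S$ is $a_x$. Her gains at all rooms outside $S$ drop equally, by $\varepsilon$. By the minimality of $\varepsilon$, her gain at $x$ exceeded her gain at every place of $S$ by at least $\varepsilon$. So $x$ is still a best place for her.

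After (b) we have $g(a_j,j)=g(a_j,t)$, so the move in (c) preserves stability. It empties $j$, fills $t$ if $t$ is a room, and changes no other room. Thus $(\ast)$ holds for $S\cup\{j\}$. After $k$ rounds, $S$ contains all places and the induction step is complete.

*Cost.* Store a placement as the array of its room occupants. For each room $x\notin S$, remember a place of $S$ at which $a_x$ has the largest gain. Prices in $S$ do not change during the loop, so one comparison per room updates this information when $S$ grows. Hence step 1 and each round take $O(k)$ time, and an arrival takes $O(k^2)$. The initialization and the summation of the final weights also take $O(k^2)$ time. We store $O(k)$ arrays of length $O(k)$. ∎

## 3. Proof of the theorem

By symmetry, assume that $H$ has maximum degree $\Delta$. Root $G$ arbitrarily. Let $C(u)$ be the set of children of $u$ in $G$, and let $N(v)$ be the set of neighbors of $v$ in $H$. Let $0$ be a symbol that is not a vertex.

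For $u\in V(G)$, $v\in V(H)$ and $t\in N(v)\cup\{0\}$, say that a common subtree isomorphism has *type $(u,v,t)$* if

- it maps $u$ to $v$,
- its domain contains only $u$ and descendants of $u$, and
- its image does not contain $t$.

Let $F(u,v,t)$ be the largest weight of an isomorphism of this type. Every common subtree isomorphism $\varphi$ has type $(u,\varphi(u),0)$, where $u$ is the topmost vertex of its domain. So the optimum is $\max_{u,v}F(u,v,0)$.

Fix $u$ and $v$. For $i\in C(u)$ and $j\in N(v)$, put
$$w(i,j)=\omega(ui,vj)+F(i,j,v).$$
Then
$$F(u,v,t)=\omega(u,v)+\max\bigl\{w(M): M\text{ is a matching between }C(u)\text{ and }N(v)\setminus\{t\}\bigr\}.\tag{1}$$

To prove (1), note that an isomorphism of type $(u,v,t)$ maps some children $i$ of $u$ to distinct neighbors $j\ne t$ of $v$. Its restriction to $i$ and the mapped descendants of $i$ has type $(i,j,v)$. This gives "$\le$".

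Conversely, take a matching $M$ and an optimal isomorphism of type $(i,j,v)$ for each $(i,j)\in M$. Their domains lie in distinct components of $G-u$. Their images lie in distinct components of $H-v$, none of which contains $t$. Together with $u\mapsto v$, they therefore form an isomorphism of type $(u,v,t)$ and weight $\omega(u,v)+w(M)$. This gives "$\ge$".

Process the vertices $u$ of $G$ with children before parents. For each $v$, one application of the Lemma with $I=C(u)$ and $J=N(v)$ evaluates (1) for all $t$. The total time is of order
$$\sum_{u\in V(G)}\bigl(|C(u)|+1\bigr)\cdot\sum_{v\in V(H)}|N(v)|^2\;\le\;2|G|\cdot 2|H|\Delta .$$

To output an isomorphism, start at a triple $(u,v,0)$ maximizing $F$. At a triple $(u,v,t)$, output $u\mapsto v$, recompute an optimal matching $M$ in (1), and recurse on $(i,j,v)$ for all $(i,j)\in M$. Each $u$ is visited at most once, so this stays within the time bound.

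The table $F$ has fewer than $3|G||H|$ entries, and the values $w(i,j)$ are obtained from it on demand. The Lemma needs further space $O(\Delta^2)\subseteq O(|G||H|)$. ∎

## 4. Comparison and credit

The shortest earlier proof that I can assemble from the literature combines Section 3 with four further ingredients:

1. an algorithm for unbalanced assignment, with its correctness proof and running time [4];
2. the lemma that one alternating path repairs an optimal matching after a deletion [5];
3. the translation of alternating paths into paths of a digraph without positive cycles [5];
4. a longest-path algorithm for that digraph.

The Lemma replaces all four. It likewise replaces Lemmas 5 and 6 of [1], together with the Hungarian method, graph doubling, complementary slackness and Fibonacci heaps on which they rest. It constructs no paths and uses only arrays. It does not distinguish matched from unmatched deleted vertices, or ask which side of an instance is larger.

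The individual devices are classical. Prices as certificates of optimality, and uniform price changes that stop at the first tie, come from the Hungarian method [7] and its auction form [8]. The bookkeeping for step 2 is that of Dijkstra [9]. Incremental assignment algorithms are standard; see, for example, [10]. Leonard [11] relates extreme prices to the optima after single deletions. Prices that remain envy-free whichever room a newcomer takes appear in rent division with a "secretive" agent [12, 13]. In [13] they are computed from optimal matchings by a linear program.

The step I have not found in earlier work is to carry such prices, with all $k+1$ placements, as the induction hypothesis. With this hypothesis, the work that prepares for the next insertion is exactly the work that solves all deletions.
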